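\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\F}{{\bf F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Divisible configurations on K3 surfaces]
{Divisible configurations of $(-2)$-curves on K3 surfaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the $m$-divisible configurations of smooth rational curves on K3 surfaces
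in characteristic $p>0$, for all $m$ and $p$. There are twenty types, five of which exist only in
characteristic 2. For each type we find the supersingular K3 surfaces which carry it, and we
decide whether it occurs in finite height. We also determine the binary codes of even sets on
every supersingular K3 surface in characteristic 2, and the torsion subgroups of the class groups
of normal K3 surfaces in every positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Fix a K3 surface $X$ over an algebraically closed field $k$ of characteristic $p>0$.
A \emph{configuration} on $X$ is a set of $(-2)$-curves $E_1,\dots,E_r$ which span a negative
definite lattice $R$. For $m\geq2$, we call it \emph{$m$-divisible} if
\[
\sum_{j=1}^r a_jE_j\in m\Pic(X)\quad\text{for some } 0<a_j<m \text{ with } \gcd(m,a_1,\dots,a_r)=1 .
\]
In this case $R=\bigoplus A_{m_i-1}$, and $m$ is the least common multiple of the $m_i$
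(Lemma \ref{support}). The formal product of the $m_i$ is the \emph{type} of the configuration.
For instance, $n$ disjoint curves with 2-divisible sum have type $2^n$, and $6^32^3$ stands for
$A_5^3\oplus A_1^3$.

Over the complex numbers, type $2^n$ requires $n=8$ or $16$ (Nikulin \cite{N1}).
For $m=p=2$, Katsura, Kond\=o and Sch\"utt \cite[Theorem 1.1]{KKS} found the values $n=8,12,16,20$
and the Artin invariants $\sigma$ which allow each of them, and they showed that finite height allows
only $n=8$. Katsura and Sch\"utt \cite{KS2} then settled the case $m=p=3$.
Our main result covers all pairs $(m,p)$. Put $[d]=1$ if the Kronecker symbol
$\left(\frac dp\right)$ is $-1$, and $[d]=0$ otherwise.

\begin{theorem}\label{thm}
Every divisible configuration on a K3 surface in characteristic $p$ has one of the twenty types
in Table \ref{tab}. In particular, $m\leq8$ or $m\in\{10,12\}$. For each type the following holds.
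\begin{enumerate}
\item[(i)] A supersingular K3 surface contains a divisible configuration of this type if and only if
$p$ and its Artin invariant $\sigma\geq1$ are as in the table.
\item[(ii)] The type occurs on some K3 surface of finite height over $k$ if and only if it belongs to
family {\rm I}, or it belongs to family {\rm II} and $p\nmid m$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{|c|c|l|l|l|}
\hline
family & $m$ & type & $p\nmid m$ & $p\mid m$\\ \hline
I & 2 & $2^8$ & $\sigma\leq6$ & $\sigma\leq9$\\
 & 3 & $3^6$ & $\sigma\leq4$ & $\sigma\leq7$\\
 & 4 & $4^42^2$ & $\sigma\leq3+[-4]$ & $\sigma\leq5$\\
 & 5 & $5^4$ & $\sigma\leq2$ & $\sigma\leq3$\\
 & 6 & $6^23^22^2$ & $\sigma\leq2$ & $\sigma\leq3$\\
 & 7 & $7^3$ & $\sigma\leq1+[-7]$ & $\sigma\leq2$\\
 & 8 & $8^24^12^1$ & $\sigma\leq1+[-8]$ & $\sigma\leq2$\\ \hline
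II & 2 & $2^{16}$ & $\sigma\leq2$ & $\sigma\leq9$\\
 & 3 & $3^9$ & $\sigma\leq1+[-3]$ & $\sigma\leq5$\\
 & 4 & $4^42^6$ & $\sigma\leq1+[-4]$ & $\sigma\leq5$\\
 & 6 & $6^13^42^5$ & $\sigma\leq1+[-3]$ & $\sigma\leq3$\\ \hline
III & 5 & $5^5$ & $\sigma\leq[5]$ & $\sigma\leq2$\\
 & 8 & $8^24^12^3$ & $\sigma\leq[8]$ & $\sigma\leq2$\\
 & 10 & $10^15^22^3$ & $\sigma\leq[5]$ & $\sigma=1$\\
 & 12 & $12^14^13^22^2$ & $\sigma\leq[12]$ & $\sigma=1$\\ \hline
IV & 2 & $2^{12}$ & none & $p=2$, \ $\sigma\leq10$\\
 & 2 & $2^{20}$ & none & $p=2$, \ $2\leq\sigma\leq10$\\
 & 6 & $6^32^3$ & none & $p=2$, \ $\sigma\leq4$\\
 & 6 & $6^23^22^6$ & none & $p=2$, \ $2\leq\sigma\leq4$\\
 & 10 & $10^22^2$ & none & $p=2$, \ $\sigma\leq2$\\ \hline
\end{tabular}
\medskip
\caption{Divisible configurations and their Artin invariants}
\label{tab}
\end{table}

One configuration may satisfy many divisibility relations at once. They form the group
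$G(R)=\bar R/R$, where $\bar R$ is the primitive closure of $R$ in $\Pic(X)$. For $n$ disjoint curves,
$G(R)\subset\F_2^n$ is the binary code of subsets with 2-divisible sum. The theorem of \cite{KKS}
says when this code can contain the word ${\bf 1}=(1,\dots,1)$. On supersingular surfaces we determine the whole code.

\begin{theorem}\label{codes}
Let $X$ be a supersingular K3 surface of Artin invariant $\sigma$ in characteristic $2$, and let
$C\subset\F_2^n$ be a code of dimension $\kappa$, where $n\geq 1$. Then $C$ is the code of $n$ disjoint $(-2)$-curves
on $X$ if and only if $n\leq21$, all non-zero weights of $C$ lie in $\{8,12,16,20\}$, and
\[
\begin{array}{ll}
n-\kappa-11\leq\sigma\leq10-\kappa & \text{if } {\bf 1}\notin C,\\
n-\kappa-10\leq\sigma\leq10-\kappa & \text{if } {\bf 1}\in C \text{ and } n=8,16,\\
n-\kappa-11\leq\sigma\leq11-\kappa & \text{if } {\bf 1}\in C \text{ and } n=12,20.
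\end{array}
\]
\end{theorem}

For an arbitrary configuration, $G(R)$ is the torsion subgroup of the class group of the normal
surface obtained by contracting the curves. These groups can be listed as well.

\begin{theorem}\label{groups}
A finite abelian group is isomorphic to $G(R)$ for a configuration on some K3 surface over $k$ if and
only if it is a subgroup of one of the following groups:
\[
\begin{array}{ll}
\text{any } p: & (\Z/2)^5,\ (\Z/3)^3,\ \Z/4\times(\Z/2)^2,\ (\Z/4)^2,\\
 & \Z/5,\ \Z/6\times\Z/2,\ \Z/7,\ \Z/8;\\
p\not\equiv\pm1 \bmod 5: & (\Z/5)^2,\ \Z/10;\\
p\not\equiv\pm1 \bmod 8: & \Z/8\times\Z/2;\\
p\not\equiv\pm1 \bmod 12: & \Z/12;\\
p=3: & (\Z/3)^4,\ \Z/6\times\Z/3;\\
p=2: & (\Z/2)^9,\ (\Z/4)^3,\ \Z/6\times\Z/3,\ \Z/6\times(\Z/2)^2 .
\end{array}
\]
All of them occur on the supersingular K3 surface of Artin invariant $1$.
\end{theorem}

The papers \cite{KKS} and \cite{KS2} rest on a study of the inseparable covering of degree $p$ attached
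to the configuration. We work with lattices instead. The main tool is a necessary and sufficient
condition for an even negative definite lattice $M$ to embed primitively into the Picard lattice
of a supersingular K3 surface (Proposition \ref{crit}). It is stated in terms of quadratic spaces
over finite fields, and it allows $p=2$ and $p\mid\det M$. Theorem \ref{codes} follows quickly
(Section \ref{s:2}). We find the twenty types in Section \ref{s:types} and compute their invariants in
Section \ref{s:inv}. Theorems \ref{thm} and \ref{groups} are proved in the last two sections.

Several parts of this picture were known. Families I and II are the complex types, which come from
cyclic quotients of K3 surfaces (Nikulin \cite{N2}) and of abelian surfaces (see Bertin \cite{Be}).
Matsumoto studies the $\mu_m$-quotients behind family I in \cite{M1}, and the Kummer lattice in
characteristic 2 in \cite{M2}. Family III appears among Katsura's generalized Kummer surfaces \cite{Ka};
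see Rybakov \cite{Ry} for the congruences on $p$. Shimada \cite{Sh3} gave an embedding criterion for
$p\nmid2\det M$ and rank at most 19, and Shimada and Zhang \cite{SZ} treated root lattices of rank 20
for such $p$. So the column $p\nmid m$ of Table \ref{tab} is largely covered by earlier work
(see also \cite{KS1} for $3^9$), and our main concern is the case $p\mid m$.
By computer, Shimada listed the root types of rank 21 and the extremal genus one fibrations \cite{Sh1},
as well as the codes of inseparable double planes with 21 nodes \cite{Sh2}. Some of our examples
of rank 20 and 21 appear in those lists.

\subsection*{Notation}
Root lattices are negative definite. For an even lattice $M$ we write $Q(x)=x^2/2$ and $A_M=M^*/M$.
For a prime $q$, we let $\ell_q=\ell_q(M)$ be the minimal number of generators of the $q$-part of $A_M$.
The lattice $M(q)$ is $M$ with its form multiplied by $q$. The weight of a word $z$ is $|z|$.
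We often use the Griesmer bound: a code over $\F_q$ of dimension $\kappa$ and minimum weight $d$ has length
at least $\sum_{i<\kappa}\lceil d/q^i\rceil$. For $q=2$, $d=8$ and $\kappa=1,\dots,6$ this gives
$8,12,14,15,16,17$.

\section{Embeddings into supersingular K3 lattices}

Let $(V,Q)$ be a quadratic space over $\F_q$, and let $\rad V$ be the radical of its bilinear form.
The \emph{singular radical} is $\{v\in\rad V: Q(v)=0\}$. We write $H_{2n}^+$ and $H_{2n}^-$ for the split
and the non-split non-degenerate space of dimension $2n$, and $\la c\ra$ for a line spanned by a vector with $Q=c$.
Put $\eps(V)=\pm1$ if $Q$ vanishes on $\rad V$ and $V/\rad V\cong H_{2n}^\pm$ for some $n\geq 0$.
In all other cases put $\eps(V)=0$. Embeddings of quadratic spaces are injective and preserve $Q$.

\begin{lemma}\label{finite}
Let $n\geq1$ and $\eta=\pm1$. Then $V$ embeds into $H^\eta_{2n}$ if and only if either
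$\dim V+\dim\rad V<2n$, or $\dim V+\dim\rad V=2n$ and $\eps(V)\neq-\eta$.
\end{lemma}

\begin{proof}
Write $V=V'\oplus\rad V$ and $e=\dim\rad V$. The non-degenerate space $V'$ embeds exactly when $\dim V'<2n$
or $V'\cong H_{2n}^\eta$. It remains to embed $\rad V$ into the orthogonal complement $K$ of $V'$,
which requires $\dim K\geq2e$. If $Q(\rad V)=0$, we need $K$ to have Witt index at least $e$.
This is automatic for $\dim K>2e$, and for $\dim K=2e$ it means $\eps(V)=\eta$.
If $Q(\rad V)\neq0$, then $q=2$ and $\rad V=\la0\ra^{e-1}\oplus\la1\ra$. This embeds into
$K=H^+_{2e-2}\oplus K'$ as soon as $\dim K'\geq2$.
\end{proof}

\begin{lemma}\label{hensel}
Let $L$ be a free $\Z_q$-module of finite rank with a quadratic form, and let $H$ be an even unimodular $\Z_q$-lattice.
Every embedding $L/qL\to H/qH$ lifts to a primitive embedding $L\to H$.
\end{lemma}

\begin{proof}
This is the usual Hensel argument (cf.\ \cite{Kn}). Let $\varphi$ be a linear lift with
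$Q(x)-Q(\varphi x)=q^n\beta(x,x)$ for a bilinear form $\beta$. As $\varphi(L)$ is primitive and $H$ is
unimodular, there is a linear map $\psi:L\to H$ with $\varphi x\cdot\psi y=\beta(x,y)$.
Then $\varphi+q^n\psi$ preserves $Q$ modulo $q^{2n}$.
\end{proof}

Let $N=N_{p,\sigma}$ be the Picard lattice of a supersingular K3 surface of Artin invariant $\sigma$.
It is even of signature $(1,21)$, we have $A_N\cong(\Z/p)^{2\sigma}$, and $pw^2\in2\Z$ for all $w\in N^*$.
These properties determine $N$ (Rudakov--Shafarevich \cite{RS}).
An even unimodular $\Z_q$-lattice $H$ of rank $2n$ satisfies
\begin{equation}\label{det}
\eps(H/qH)=\left(\frac{(-1)^n\det H}{q}\right).
\end{equation}
Hence $N/qN\cong H_{22}^+$ for $q\neq p$. At $p$ we have $N\otimes\Z_p=N_0\oplus N_1(p)$ with $N_0,N_1$
even and unimodular, and
\begin{equation}\label{N}
N/pN^*=N_0/pN_0\cong H^-_{22-2\sigma},\qquad (A_N,\,pw^2/2)\cong N_1/pN_1\cong H^-_{2\sigma}.
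\end{equation}
The second sign comes from Milgram's formula, since $1-21\equiv4\bmod 8$. The first then follows
from \eqref{det}.

Now let $M$ be an even lattice of rank $r$. The quadratic space $V_q(M)=M/qM$ has a radical of dimension
$\ell_q$, and we put $\eps_q=\eps(V_q(M))$. At the characteristic $p$ we need a second quadratic space,
\[
P=\{w\in A_M:\ pw=0,\ pw^2\in2\Z\}\quad\text{with the form } pw^2/2 \bmod p,
\]
and two integers,
\[
s=\dim P,\qquad
t=\begin{cases}(r-\ell_p)/2&\text{if }\eps_p=-1,\\ \lfloor(r-\ell_p)/2\rfloor+1&\text{otherwise.}\end{cases}
\]
Multiplication by $p$ identifies the group $P$ with the singular radical of $V_p(M)$.
So either $s=\ell_p$, or else $p=2$, $s=\ell_2-1$ and $\eps_2=0$.
For a subspace $W\subset P$ of dimension $b$, the space $V_p(M)/pW$ has dimension $r-b$, a radical of
dimension $\ell_p-b$, and sign $\eps_p$. Lemma \ref{finite} therefore gives
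\begin{equation}\label{quot}
V_p(M)/pW \text{ embeds into } H^-_{22-2\sigma}\quad\Longleftrightarrow\quad b\geq\sigma+t+s-11 .
\end{equation}

\begin{proposition}\label{crit}
An even negative definite lattice $M$ of rank $r\leq21$ embeds primitively into $N=N_{p,\sigma}$ if and only if
\begin{enumerate}
\item[(a)] for every prime $q\neq p$, either $\ell_q<22-r$, or $\ell_q=22-r$ and $\eps_q\neq-1$; and
\item[(b)] some subspace $W\subset P$ of dimension at least $\sigma+t+s-11$ embeds into $H^-_{2\sigma}$.
\end{enumerate}
Given $W$ as in {\rm(b)}, the embedding can be chosen so that $V_p(M)\to N/pN^*$ has kernel $pW$.
If $M$ has any embedding into $N$, primitive or not, then $\sigma\leq11-t$.
\end{proposition}

\begin{proof}
For any embedding, the map $V_p(M)\to N/pN^*$ preserves $Q$. Its kernel lies in the singular radical, so it
equals $pW$ for some $W\subset P$. By \eqref{N} and \eqref{quot} we get $s\geq\dim W\geq\sigma+t+s-11$, which proves
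the last claim. If the embedding is primitive, then $W=((M\otimes\Q)\cap N^*)/M$ embeds into $A_N$, and (b) holds.
Also $V_q(M)$ embeds into $H_{22}^+$ for $q\neq p$, and this is (a) by Lemma \ref{finite}.

Conversely, assume (a) and (b). For $q\neq p$, Lemmas \ref{finite} and \ref{hensel} give a primitive embedding over $\Z_q$.
At $p$, choose a decomposition of modules $M\otimes\Z_p=M_0\oplus M_1$ in which $M_1$ reduces to $pW$.
Then $M\cdot M_1$ and $Q(M_1)$ lie in $p\Z_p$, and $(M_1,Q/p)$ reduces to $W$.
By \eqref{quot} and Lemma \ref{hensel} there is a primitive embedding $\varphi_0:M_0\to N_0$.
Choose a linear map $\psi:M_1\to N_0$ with $\varphi_0x\cdot\psi y=(x\cdot y)/p$ for $x\in M_0$ and $y\in M_1$.
The form
\[
Q'(y)=Q(y)/p-p\,Q(\psi y)
\]
on $M_1$ still reduces to $W$. Hence there is a primitive embedding $\varphi_1:(M_1,Q')\to N_1$. The map
\[
M\otimes\Z_p\longrightarrow N_0\oplus N_1(p),\qquad x+y\longmapsto(\varphi_0x+p\,\psi y,\ \varphi_1y)
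\]
preserves $Q$ and is injective modulo $p$. The induced map to $N_0/pN_0$ has kernel $pW$.

As $r\leq21$, there is also an embedding over the reals. By Hasse--Minkowski we may assume
$M\otimes\Q\subset N\otimes\Q$. For almost all $q$, the lattice $M\otimes\Z_q$ is then primitive in $N\otimes\Z_q$.
At $p$ and at the finitely many other exceptions, Witt's theorem lets us replace $N\otimes\Z_q$ by an isometric lattice
in $N\otimes\Q_q$ which contains $M\otimes\Z_q$ in the way just constructed.
The resulting lattice lies in the genus of $N$, so it is isomorphic to $N$.
\end{proof}

Since $\dim W\leq\min(s,2\sigma)$, condition (b) implies
\begin{equation}\label{range}
t+s-11\leq\sigma\leq11-t .
\end{equation}

\begin{corollary}\label{elem}
Assume that the $p$-part of $A_M$ is killed by $p$, and that $r\leq19$ or $\eps(P)\neq1$ or $P=0$.
Then {\rm(b)} is equivalent to \eqref{range}.
\end{corollary}

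\begin{proof}
Assume \eqref{range}. If $P$ embeds into $H_{2\sigma}^-$, take $W=P$. If $P$ contains $H_{2\sigma}^-$, take
$W=H_{2\sigma}^-$. Suppose that neither holds. As $P$ has codimension at most one in a space with a non-degenerate
bilinear form, $e=\dim\rad P$ is $0$ or $1$. It follows that $\eps(P)=1$ and $|s-2\sigma|=e$. In particular $r\leq19$.

The definition of $t$ gives $2(t+s)\leq r+s+2-e$. If $s\geq2\sigma$, we obtain $\sigma+t+s-11\leq2\sigma-1$
and take $W=H^+_{2\sigma-2}\oplus\la1\ra$. If $s=2\sigma-1$, we obtain $\sigma+t+s-11\leq2\sigma-2$ and take
$W=H^+_{2\sigma-2}$.
\end{proof}

\section{Configurations and overlattices}

For a root lattice $R$ and $x\in A_R$, let $\nu(x)$ be the minimum of $-v^2$ over $v\in x$.
We call a subgroup $G\subset A_R$ \emph{admissible} if $\nu(x)\in\{4,6,8,\dots\}$ for all non-zero $x\in G$.
This means that its preimage $M_G\subset R^*$ is an even lattice with the same roots as $R$.
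The next lemma is standard (cf.\ \cite[Section 2]{Sh3}).

\begin{lemma}\label{curves}
A K3 surface $X$ contains a configuration with root lattice $R$ and $G(R)=G$ if and only if $G$ is admissible
and $M_G$ embeds primitively into $\Pic(X)$.
\end{lemma}

\begin{proof}
Given a configuration, project an ample class to $R^\perp\otimes\Q$. The result is nef and has degree zero exactly on
the curves $E_j$. A root of $\bar R$ is effective up to sign, so it is supported on the $E_j$ and lies in $R$.

Conversely, let $M_G\subset\Pic(X)$ be primitive. Choose $h\in M_G^\perp$ with $h^2>0$ which is orthogonal to no root
outside $M_G$. After reflections and a change of sign, $h$ is nef. The $(-2)$-curves orthogonal to $h$ then form a basis
of the root system of $R$. The Weyl group of $R$ permutes these bases transitively and acts trivially on $A_R$.
\end{proof}

The \emph{support} of a subgroup $G\subset G(R)$ consists of the curves which have a non-integral coefficient in some
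element of $G$. We may regard $G$ as a subgroup of $G(R')$, where $R'$ is spanned by the support.

\begin{lemma}\label{support}
If the support of $G$ is the whole configuration, then $R=\bigoplus A_{m_i-1}$, and $G$ surjects onto each factor of
$A_R=\bigoplus\Z/m_i$.
\end{lemma}

\begin{proof}
In $D_n$ and $E_n$ the highest root is a fundamental weight. So the coefficient of the corresponding curve is integral
on the dual lattice. In the class $b\in\Z/n$ of $A_{n-1}$, the coefficient of the $j$-th curve is $\pm jb/n$ modulo $\Z$.
Thus a proper subgroup of $\Z/n$ misses a curve.
\end{proof}

For $x=(x_i)$ and $y=(y_i)$ in $\bigoplus\Z/m_i$, with $0\leq x_i<m_i$, we have
\[
\nu(x)=\sum\frac{x_i(m_i-x_i)}{m_i},\qquad x\cdot y\equiv\sum\frac{x_iy_i}{m_i}\bmod\Z .
\]
Reversing a chain changes the sign of one coordinate. The support of an element $x\in G(R)$ of order $m$ is an
$m$-divisible configuration, and we call its type the type of $x$. A coordinate $x_i$ of order $m'$ contributes
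$m_i/m'$ chains $A_{m'-1}$, all carrying the same class. Thus the type of $jx$ is obtained from that of $x$ in the same way
as the cycle type of the $j$-th power of a permutation. For a prime $q$, we view the $q$-torsion of $G$ as a code over
$\F_q$, with one coordinate for each chain $A_{q-1}$ in its support.

\begin{lemma}\label{any}
Let $X$ be any K3 surface over $k$, and let $M\subset\Pic(X)$ be primitive and negative definite of rank $r$.
\begin{enumerate}
\item[(i)] $M$ satisfies condition {\rm(a)}.
\item[(ii)] If $X$ has finite height, then $r\leq19$ and $\ell_p\leq20-r$.
\item[(iii)] Let $f$ be the number of cyclic factors of order at least $4$ in the $2$-part of $A_M$.
Then $f\leq22-r$. If equality holds and $p=2$, then $\eps_2\neq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $q\neq p$, the lattice $M\otimes\Z_q$ is primitive in $H^2(X,\Z_q(1))$. Since $X$ lifts to characteristic zero
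\cite{De}, the latter is the complex K3 lattice tensored with $\Z_q$, and it reduces to $H_{22}^+$. This gives (i).
If $X$ has height $h<\infty$, then $\Pic(X)\otimes\Z_p$ is primitive in $H^2(X,\Z_p(1))$. This lattice has rank $22-2h$.
It is unimodular because it spans the slope one summand of crystalline cohomology \cite[II.5, II.7.2]{Il}. This gives (ii).

As $f\leq\ell_2$, we may assume in (iii) that $p=2$ and that $X$ is supersingular. Let $W$ be as in (b), of dimension $b$
and with a radical of dimension $e$. Lemma \ref{finite} and \eqref{quot} give
\[
r+\ell_2-2b\leq22-2\sigma,\qquad b+e\leq2\sigma .
\]
The pairing on the 2-torsion of $A_M$ has rank $\ell_2-f$, so $b-e\leq\ell_2-f$. The sum of these three inequalities is
$r+f\leq22$. If this is an equality, then so is the first one, and $\eps_2\neq1$ by Lemma \ref{finite}.
\end{proof}

We shall apply (iii) to $R=A_3^a\oplus A_1^b$ and $M=M_G$. Put $T=\{u\in\F_2^a:(2u;0)\in G\}$.
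This code has minimum weight at least 4. The annihilator of $2G^\perp$ in $A_R$ is $\{z:2z\in G\}$, so
$2G^\perp=\{(2u;0):u\in T^\perp\}$. Since $A_M=G^\perp/G$, we obtain
\begin{equation}\label{f}
f=\dim T^\perp/(T\cap T^\perp).
\end{equation}

\begin{lemma}\label{signs}
Let $M=M_G$ be an even overlattice of $R=\bigoplus A_{m_i-1}$, of rank $r$, and let $d=|A_M|$.
\begin{enumerate}
\item[(i)] If $q\nmid d$ and $r$ is even, then $\eps_q=\left(\frac{(-1)^{r/2}d}{q}\right)$.
\item[(ii)] If $q$ is odd and $q^2$ divides no $m_i$, then $\eps_q$ is the sign $\eps$ of the space
$\la1\ra^{\sum m_i}\oplus\bigoplus_{q\nmid m_i}\la-m_i\ra$ over $\F_q$.
\item[(iii)] Assume that $4$ divides no $m_i$, and form $P$ at the prime $2$. Then $\eps(P)$ is the sign of $\cos(\pi\tau/4)$, where
\[
\tau=\#\{i:m_i\equiv2\bmod8\}-\#\{i:m_i\equiv6\bmod 8\}.
\]
Let $c\in A_R$ be the $2$-torsion element which is non-zero at every even $m_i$. If $c\notin G$, then $s=\ell_2-1$ and $\eps_2=0$.
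If $c\in G$, then $s=\ell_2$ and $\eps_2=\eps(P)\left(\frac{(-1)^{r/2}d'}{2}\right)$, where $d'$ is the odd part of $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is \eqref{det}. In (ii) we have $M\otimes\Z_q=M_0\oplus M_1(q)$ with $M_0,M_1$ unimodular. So the Witt class of
$M_0/qM_0$ is the first residue form of $R\otimes\Q_q$. Now use that $A_{n-1}(-1)\oplus\la n\ra\cong\la1\ra^n$ as bilinear
forms over $\Q$, and that scaling by a unit does not change $\eps$.

In (iii), the sum of $\exp(-\pi iw^2)$ over the 2-part of $A_R$ has argument $\pi\tau/4$. Passing to $A_M$ changes
this sum by a positive factor. For $A_M$, its real part is $\sum_{w\in P}(-1)^{w^2}$, which has sign $\eps(P)$.
Next, $w^2\equiv w\cdot c\bmod\Z$ on the 2-part of $A_R$. Hence $P$ is the whole 2-part of $A_M$ exactly when $c\in G$.
In that case $M\otimes\Z_2=M_0\oplus M_1(2)$ with $M_0,M_1$ even and unimodular and $M_1/2M_1\cong P$, and \eqref{det} applies.
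\end{proof}

\section{Disjoint curves in characteristic 2}\label{s:2}

\begin{proof}[Proof of Theorem \ref{codes}]
Here $R=A_1^n$ and $\nu(x)=|x|/2$. Clearly $n\leq21$, and then $C$ is admissible exactly when its weights are as stated.
The group $A_{M_C}=C^\perp/C$ is 2-elementary with $\ell_2=n-2\kappa$, so (a) holds. We apply Lemma \ref{signs} (iii) with $\tau=n$.
For $n=20,21$ it gives $\eps(P)=-1$, so Corollary \ref{elem} applies for every $n$.

If ${\bf 1}\notin C$, then $t=\kappa+1$ and $s=n-2\kappa-1$. If ${\bf 1}\in C$, then $s=n-2\kappa$ and $\eps_2=(-1)^{n/4}$.
So $t=\kappa+1$ for $n=8,16$, and $t=\kappa$ for $n=12,20$. In each case \eqref{range} is the stated range, and Lemma \ref{curves}
completes the proof.
\end{proof}

\begin{lemma}\label{ones}
For $n=8,12,16,20$, the largest dimension of an admissible code $C\subset\F_2^n$ containing ${\bf 1}$ is $1,1,5,7$, respectively.
\end{lemma}

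\begin{proof}
The cases $n=8,12$ are clear. For $n=16$, the Reed--Muller code attains the Griesmer bound.
For $n=20$ we use the argument for the Grey--Rankin bound. All words other than $0$ and ${\bf 1}$ have weight 8 or 12, so
\[
800+16(|C|-2)=\sum_{x\in C}(20-2|x|)^2=\sum_{i,j}\sum_{x\in C}(-1)^{x_i+x_j}\geq20|C| .
\]
Hence $|C|\leq192$. To reach dimension 7, start from the hexacode in $\F_4^6$, which has weights 4 and 6.
Identify $\F_4$ with the even words in $\F_2^3$. This gives a binary code of length 18 and dimension 6 with weights 8 and 12.
Append two zero coordinates and adjoin ${\bf 1}$.
\end{proof}

For $p=2$, Theorem \ref{codes} and Lemma \ref{ones} show that the types $2^8$, $2^{12}$, $2^{16}$, $2^{20}$ occur exactly for
$\sigma\leq9$, $\sigma\leq10$, $\sigma\leq9$ and $2\leq\sigma\leq10$, respectively. This recovers \cite[Theorem 1.1 (ii)]{KKS}.

\section{The twenty types}\label{s:types}

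\begin{proposition}\label{types}
Let $x\in G(R)$ have order $m\geq2$ and full support. Then its type is in Table \ref{tab}.
Up to signs and permutations of the coordinates and a change of generator of $\la x\ra$, we have $x=(1,\dots,1)$, except that
\[
x=(1,1,2,2)\text{ for }5^4,\quad x=(1,2,3)\text{ for }7^3,\quad x=(1,3,1,1)\text{ for }8^24^12^1\text{ and }10^22^2 .
\]
\end{proposition}

\begin{proof}
We use that $r\leq21$, that $G(R)$ is admissible, and that the multiples of $x$ have types which were found before.

\emph{Prime order $q$.} Let the type be $q^n$. For $q=2$ we have $\nu(x)=n/2$, so $n=8,12,16,20$. For $q=3$ we have $\nu(x)=2n/3$, so $n=6,9$.
For $q\geq5$ we need $\sum x_i^2\equiv0\bmod q$ and $n(q-1)\leq21$. Thus $n\geq2$, and $n=2$ forces $q=5$ and $x=(1,2)$, where $\nu(x)=2$.
For $n\geq3$ the solutions are $(1,1,2,2)$ and $(1,1,1,1,1)$ for $q=5$, and $(1,2,3)$ for $q=7$.

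\emph{Order $4$.} If $x$ has type $4^a2^b$, then $2x$ has type $2^{2a}$ and $\nu(x)=3a/4+b/2$. This leaves $4^42^2$, $4^42^6$ and $4^62^3$.
In the last case the code $T$ of $G(R)$ has length 6 and contains ${\bf 1}$, so $T=\{0,{\bf 1}\}$. Then $f=4$ by \eqref{f}, while $r=21$.
This contradicts Lemma \ref{any} (iii).

\emph{Order $8$.} If $x$ has type $8^a4^b2^c$, then $2x$ has type $4^{2a}2^{2b}$. So $a=2$, $b=1$ and $c\leq4$.
For $x=(1,1,\dots)$ we get $\nu(x)=(5+c)/2$ and $c=3$. For $x=(1,3,\dots)$ we get $\nu(x)=(7+c)/2$ and $c=1$.

\emph{Order $9$.} If $x$ has type $9^a3^b$, then $3x$ has type $3^{3a}$, so $a=2$. Now $\nu(x)\in\Z$ requires $x_1^2+x_2^2\equiv0\bmod3$, which is impossible.

\emph{Order $qq'$ for primes $q<q'$.} Let the type be $(qq')^aq^bq'^{\,c}$. The multiples of order $q$ and $q'$ are supported on
$n_q=aq'+b$ and $n_{q'}=aq+c$ chains, and
\begin{equation}\label{rank}
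r=(q-1)n_q+(q'-1)n_{q'}-a(q-1)(q'-1).
\end{equation}
For $a=0$, only $3^62^8$ has $r\leq21$. Neither its binary nor its ternary code can be enlarged, so $\bar R$ has rank 20, $\ell_2=6$ and $\ell_3=4$.
This violates (a) for every $p$.

For $a>0$, the element $qx$ has $q$ coordinates which agree up to sign. This excludes $q'=7$. For $m=15$ it forces $n_5=5$, and then $r\geq24$.
For $m=10$, \eqref{rank} leaves $(a,n_2,n_5)=(1,8,4)$ and $(2,12,4)$. For $m=6$ it leaves $n_3=6$ and
$(a,n_2)=(1,8)$, $(2,8)$, $(2,12)$, $(3,12)$. These are the types in the table. For $m=10$ we may take $x_1=1$, and
$\nu(x)\in\Z$ determines the other coordinates up to sign.

\emph{Order $12$.} If $x$ has type $12^a6^b4^c3^d2^e$, then $3x$ has type $4^{3a+c}2^{3b+e}$ and $2x$ has type $6^{2a}3^{2b+d}2^{2c}$.
Hence $a=c=1$, $2b+d=2$ and $3b+e\in\{2,6\}$. As $r=18+b+e$, we get $b=0$ and $d=e=2$.

\emph{Other orders.} In the type of $2x$, every even $m_i$ has an even exponent. This excludes $m=16$ and $m=24$.
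For $m=20$ it shows that $2x$ has type $10^22^2$, so $R\supset A_{19}\oplus A_3$, which is too large. The orders 25 and 49 need $r\geq24$.
Every remaining $m$ is a multiple of an excluded order.
\end{proof}

Conversely, the formula for $\nu$ shows that $\la x\ra$ is admissible for each of these twenty elements $x$.

\section{Invariants and examples}\label{s:inv}

For each type let $M=M_{\la x\ra}$, so that $d=|A_M|=m^{-2}\prod m_i$.
Table \ref{tab2} lists the invariants of $M$ at the primes $q\mid m$. The numbers $t$ and $s$ are those for $p=q$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{|l|c|c|c|c|}
\hline
type & $r$ & $d$ & $(\ell_2,\eps_2,t,s)$ & $(\ell_q,\eps_q,t,s)$, $q$ odd\\ \hline
$2^8$ & 8 & $2^6$ & $(6,+,2,6)$ & \\
$3^6$ & 12 & $3^4$ & & $(4,-,4,4)$\\
$4^42^2$ & 14 & $2^6$ & $(4,0,6,3)$ & \\
$5^4$ & 16 & $5^2$ & & $(2,+,8,2)$\\
$6^23^22^2$ & 16 & $2^2\cdot3^2$ & $(2,+,8,2)$ & $(2,+,8,2)$\\
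$7^3$ & 18 & $7$ & & $(1,0,9,1)$\\
$8^24^12^1$ & 18 & $2^3$ & $(2,0,9,1)$ & \\ \hline
$2^{16}$ & 16 & $2^{14}$ & $(14,+,2,14)$ & \\
$3^9$ & 18 & $3^7$ & & $(7,0,6,7)$\\
$4^42^6$ & 18 & $2^{10}$ & $(8,0,6,7)$ & \\
$6^13^42^5$ & 18 & $2^4\cdot3^3$ & $(4,+,8,4)$ & $(3,0,8,3)$\\ \hline
$5^5$ & 20 & $5^3$ & & $(3,0,9,3)$\\
$8^24^12^3$ & 20 & $2^5$ & $(4,0,9,3)$ & \\
$10^15^22^3$ & 20 & $2^2\cdot5$ & $(2,+,10,2)$ & $(1,0,10,1)$\\
$12^14^13^22^2$ & 20 & $2^2\cdot3$ & $(2,0,10,1)$ & $(1,0,10,1)$\\ \hline
$2^{12}$ & 12 & $2^{10}$ & $(10,-,1,10)$ & \\
$2^{20}$ & 20 & $2^{18}$ & $(18,-,1,18)$ & \\
$6^32^3$ & 18 & $2^4\cdot3$ & $(4,-,7,4)$ & $(1,0,9,1)$\\
$6^23^22^6$ & 20 & $2^6\cdot3^2$ & $(6,-,7,6)$ & $(2,+,10,2)$\\
$10^22^2$ & 20 & $2^2$ & $(2,-,9,2)$ & $(0,+,11,0)$\\ \hline
\end{tabular}
\medskip
\caption{Invariants of the lattices $M_{\la x\ra}$}
\label{tab2}
\end{table}

If $q^2\nmid m$, then the $q$-part of $A_M$ is killed by $q$. So $\ell_q$ is read off from $d$, and Lemma \ref{signs} gives the other entries.
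For $q=2$ and $4\mid m$ we use $x_1=1$ to identify $A_M$ with $\{y\in A_R: y_1=0,\ x\cdot y\in\Z\}$.
Below, $z$ denotes the coordinates of $y$ at the summands $A_1$. Each case has elements of order 2 with $\nu\notin\Z$, so $\eps_2=0$.

\begin{itemize}
\item For $4^42^c$ we have $A_M\cong(\Z/4)^2\times(\Z/2)^c$. Its 2-torsion consists of the elements $(0,2u;z)$ with $u\in\F_2^3$ and
$|u|\equiv|z|\bmod2$, and $\nu=|u|+|z|/2$. Thus $P=\la0\ra^2\oplus\la1\ra$ for $c=2$, and $P=\la0\ra^2\oplus\la1\ra\oplus H_4^-$ for $c=6$.
\item For $8^24^12^c$ we have $A_M\cong\Z/4\times(\Z/2)^c$. Its 2-torsion consists of the elements $(0,4(u+|z|),2u;z)$ with $u\in\F_2$, and
$\nu\equiv u+|z|/2\bmod2$. Thus $P=\la1\ra$ for $c=1$, and $P=\la1\ra\oplus H_2^-$ for $c=3$.
\item For $12^14^13^22^2$, the 2-part of $A_M$ consists of the four elements $(0,2|z|,0,0;z)$. It is killed by 2, and $P=\la1\ra$.
\end{itemize}

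\begin{lemma}\label{b}
Let $M$ be one of these twenty lattices, with $p=2$ in family {\rm IV}. Then {\rm(b)} is equivalent to \eqref{range}.
\end{lemma}

\begin{proof}
First suppose that the $p$-part of $A_M$ is killed by $p$. If $r=20$, then either $P=0$, or $\eps(P)=0$, or
$p=2$ and $\tau\equiv4\bmod8$. So Corollary \ref{elem} applies.

Four cases remain, all with $p=2$, and we check them with Lemma \ref{finite}.
For $4^42^2$ take $W=0$ if $\sigma\leq2$, and $W=P$ if $3\leq\sigma\leq5$.
For $4^42^6$ take $W=H_4^-$ if $\sigma=2$, and $W=\la0\ra^{\sigma-3}\oplus\la1\ra\oplus H_4^-$ if $3\leq\sigma\leq5$.
For $8^24^12^1$ take $W=P$. For $8^24^12^3$ take $W=H_2^-$ if $\sigma=1$, and $W=P$ if $\sigma=2$.
\end{proof}

\subsection{Examples with non-cyclic groups}
We refer to \cite{CS} for the codes and the Niemeier lattice used below.

\begin{example}[Complex quotients]\label{ex:C}
Let a finite abelian group $\Gamma$ act symplectically on a complex K3 surface. The exceptional curves of the minimal resolution of the quotient
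form a configuration with $G(R)\cong\Gamma$ \cite{N2}. The cyclic groups give the types of family I.
The groups $(\Z/4)^2$ and $\Z/6\times\Z/2$ give $R=A_3^6$ and $R=A_5^3\oplus A_1^3$.
The generalized Kummer surfaces for $\Z/m$, $m=2,3,4,6$, give the types of family II, with
$G(R)=(\Z/2)^5$, $(\Z/3)^3$, $\Z/4\times(\Z/2)^2$ and $\Z/6$ \cite{Be}.
All these lattices $\bar R$ have rank at most 18. They are primitive in the complex K3 lattice, so they satisfy (a) for every $p$.
\end{example}

In each of the next examples $G$ is admissible, and Proposition \ref{crit} gives a primitive embedding $M_G\subset N_{p,1}$ for the stated $p$.

\begin{example}[$(\Z/5)^2$, $p\not\equiv\pm1\bmod5$]\label{ex:5}
Let $R=A_4^5$, and let $G$ be spanned by $(1,1,1,1,1)$ and $(0,1,2,3,4)$. Then $d=5$, so (a) holds.
For $p\equiv\pm2\bmod5$ we have $t=10$ and $P=0$. For $p=5$ we have $t=10$, and $P$ is a non-degenerate line.
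\end{example}

\begin{example}[$\Z/8\times\Z/2$, $p\not\equiv\pm1\bmod8$]\label{ex:8}
Let $x$ have type $8^24^12^3$, and let $G$ be spanned by $x$ and $y=(0,4,2;0,1,1)$. All elements of $y+\la x\ra$ have $\nu=4$.
In the discriminant group of $M_{\la x\ra}$, the elements $y$ and $(0,0,0;1,1,0)$ span an orthogonal summand $(\Z/2)^2$.
Its complement is $A_{M_G}\cong\Z/4\times\Z/2$. This contains $(0,4,2;0,0,0)$ and $(0,4,0;1,1,1)$, with $\nu=3$ and $\nu=7/2$.
Hence $\ell_2=2$ and $\eps_2=0$, so (a) holds.
For $p\equiv\pm3\bmod8$ we have $t=10$ and $P=0$. For $p=2$ we have $t=10$ and $P=\la1\ra$.
\end{example}

\begin{example}[$(\Z/3)^4$ and $\Z/6\times\Z/3$, $p=3$]\label{ex:3}
For $R=A_2^{10}$, let $G$ be the ternary Golay code shortened twice. It has dimension 4, and $d=9$.
The average weight is $20/3$, so $G$ has an element of type $3^9$.

For $R=A_5^2\oplus A_2^4\oplus A_1^2$, let $G$ be spanned by $(3,3;0,0,0,0;1,1)$ and the elements
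$(2\alpha,2\beta;\gamma,\gamma,\delta,\delta;0,0)$ with $(\alpha,\beta,\gamma,\delta)$ in the tetracode.
Then $d=36$, $\ell_2=2$ and $\eps_2=1$, so (a) holds.

In both cases $\ell_3=2$ and $\eps_3=-1$ by Lemma \ref{signs}. So $(t,s)=(9,2)$, and a non-degenerate line in $P$ satisfies (b).
\end{example}

\begin{example}[$(\Z/2)^9$ and $(\Z/4)^3$, $p=2$]\label{ex:4}
The binary Golay code shortened three times has length 21 and dimension 9, and Theorem \ref{codes} applies to it.

Next let $M_G$ be the orthogonal complement of one summand $A_3$ in the Niemeier lattice with roots $A_3^8$.
Then $R=A_3^7$, $A_{M_G}\cong\Z/4$, $P=\la1\ra$ and $|G|=64$. The code $T$ has length 7 and minimum weight at least 4, so $\dim T\leq3$.
It follows that $G\cong(\Z/4)^3$ and that $T$ is the simplex code.
The space $V_2(M_G)$ is the orthogonal complement of $V_2(A_3)=H_2^-\oplus\la0\ra$ in $H_{24}^+$.
Hence $\eps_2=-1$ and $t=10$, and $W=P$ satisfies (b).
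The average of $\nu$ on $G$ is $35/8$, and $\nu=4$ on elements of order 2. So $G$ has an element of type $4^42^6$.
(A quartic model with seven $A_3$ points is given in \cite{DK}.)
\end{example}

\begin{example}[$\Z/6\times\Z/3$ and $\Z/6\times(\Z/2)^2$, $p=2$]\label{ex:6}
For $R=A_5^4$, let $G$ be spanned by $(3,3,3,3)$ and the tetracode in $(2\Z/6)^4$. Then $d=4$, $\tau=-4$ and $(t,s)=(9,2)$.

For $R=A_5^3\oplus A_1^6$, let $G$ be spanned by $(2,2,2;0)$ and $(3e_i;{\bf 1}+e_i)$ for $i=1,2,3$, where the $e_i$ are unit vectors.
Then $d=24$, $\ell_3=1$ and $\eps_3=1$, so (a) holds. Moreover $\tau=3$ and $(t,s)=(10,2)$.

In both cases $P=H_2^-$, and $W=P$ satisfies (b).
\end{example}

\section{Proof of Theorem \ref{thm}}\label{s:pf}

The list of types is Proposition \ref{types}. As before, $M=M_{\la x\ra}$.

\subsection{Family IV}
We first show that these types force $p=2$ and $X$ supersingular. By Lemma \ref{ones}, type $2^{12}$ has $\bar R=M$, with
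$\ell_2=22-r$ and $\eps_2=-1$. For type $2^{20}$ the same lemma gives $\ell_2(\bar R)\geq6>22-r$.
In both cases the claim follows from Lemma \ref{any} (i) and (ii). For the other three types, $(m/2)x$ has type $2^{12}$.

\subsection{Supersingular surfaces}\label{ss:ss}
By Proposition \ref{crit} we have $\sigma\leq11-t$, where $t$ is the invariant of $M$.
For $p\mid m$ it is given in Table \ref{tab2}, and for $p\nmid m$ by Lemma \ref{signs} (i).
This yields all the upper bounds in Table \ref{tab}.

For existence we choose an admissible group $G\ni x$ such that $M'=M_G$ satisfies (a) and $M'\otimes\Z_p=M\otimes\Z_p$.
\begin{itemize}
\item In families I and II, let $G$ be spanned by $x$ and the prime-to-$p$ part of the group in Example \ref{ex:C}.
\item For $5^5$ and $8^24^12^3$ with $p\nmid m$, take the groups of Examples \ref{ex:5} and \ref{ex:8}.
\item In all other cases take $G=\la x\ra$. Here (a) holds by Table \ref{tab2}.
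\end{itemize}
By Proposition \ref{crit} and Lemmas \ref{b} and \ref{curves}, the type occurs, with $G(R)=G$, whenever $t+s-11\leq\sigma\leq11-t$.

This range misses values $1\leq\sigma\leq11-t$ in only five cases, all with $p\mid m$.
The types $2^{16}$ and $2^{20}$ were settled in Section \ref{s:2}.
For $3^9$, $4^42^6$ and $6^23^22^6$ only $\sigma=1$ is missing. The first two occur for $\sigma=1$ by Examples \ref{ex:3} and \ref{ex:4}.
For $6^23^22^6$, the binary code of $G(R)$ has length 12 and contains ${\bf 1}$, and the ternary code has length 6.
Both are one-dimensional, so $\bar R=M$, and \eqref{range} excludes $\sigma=1$. This proves (i).

\subsection{Surfaces of finite height}
Family IV has been excluded, and family III has $r=20$. Consider family II with $p\mid m$.
For $2^{16}$ and $3^9$, the Griesmer bound shows that $G(R)$ has dimension at most 5 and 3. So $\ell_p(\bar R)$ is at least 6 and 3.
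For $4^42^6$, the kernel of the first coordinate on $G(R)$ is a binary code of length at most 12.
So $G(R)$ has at most 3 generators, and $\ell_2(\bar R)\geq10-6=4$.
For $6^13^42^5$ the two codes have lengths 8 and 6, so $\bar R=M$ and $\ell_p\geq3$.
In each case $\ell_p>20-r$, which Lemma \ref{any} (ii) forbids.

Now let the type be in family I, or in family II with $p\nmid m$, and let $M'$ be as in \ref{ss:ss}.
Let $X_0$ be the supersingular K3 surface with $\sigma=1$, which is unique \cite{Og,DK}, and put $N=\Pic(X_0)$.
Since $t+s\leq10$, we may apply Proposition \ref{crit} with $W=0$. It gives a primitive embedding $M'\subset N$ for which
$V=V_p(M')$ injects into $N/pN^*\cong H_{20}^-$.

The space $V^\perp$ contains a vector $v$ with $Q(v)\neq0$. Indeed, either $r+\ell_p<20$, so that $V^\perp$ is larger than its radical,
or $p=2$ and the type is $8^24^12^1$, where $Q$ is non-zero on $\rad V$.
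As $r\leq18$, we can choose $y_1,\dots,y_{19-r}\in N$ whose images, together with $V$, span $v^\perp$.
Adding a very ample class from $pN$ of sufficiently large multiple, we make $y_1$ ample. Let $L$ be the primitive closure of $M'+\sum\Z y_i$.
It has rank 19, and $V_p(L)\cong v^\perp$ has trivial singular radical.
So for any embedding $L\subset N_{p,\sigma}$, the space $V_p(L)$ injects into $H^-_{22-2\sigma}$, which forces $\sigma=1$.

The deformation space of $X_0$ over $k$ is smooth of dimension 20, and each line bundle imposes at most one equation \cite{De}.
Hence there is a non-constant projective deformation of $X_0$ over a power series ring in one variable to which $L$ extends.
Its geometric generic fibre $X_1$ satisfies $L\subset\Pic(X_1)\subset N$.
Suppose that $X_1$ is supersingular. Then it has Artin invariant 1, so it is defined over $k$, together with its polarization.
This is impossible for a non-constant deformation, since polarized K3 surfaces of given degree form a Deligne--Mumford stack of finite type \cite{Ri}.

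Thus $X_1$ has finite height, and it contains the configuration by Lemma \ref{curves}.
Finite height is an open condition. Spreading out $X_1$ with its curves and specializing gives an example over $k$. This proves (ii). \qed

\section{Proof of Theorem \ref{groups}}

Let $G=G(R)\neq0$. Passing to the support, we may assume that $R=\bigoplus A_{m_i-1}$ and that $G$ surjects onto each $\Z/m_i$.

\begin{lemma}\label{tame}
If $p\nmid|G|$, then $\sum(m_i-1/m_i)\leq24$.
\end{lemma}

\begin{proof}
Let $Y$ be obtained from $X$ by contracting the configuration. By Kummer theory, $G$ defines a connected \'etale Galois covering of
degree $|G|$ of the smooth locus of $Y$. Let $Z$ be the normalization of $Y$ in this covering.
As $G$ surjects onto each local class group, $Z$ is smooth and has $|G|/m_i$ points over the $i$-th singularity.
Its canonical bundle is trivial, so its Euler number is non-negative.
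Since the degree is prime to $p$, this Euler number is $|G|\,(24-\sum m_i+\sum1/m_i)$.
\end{proof}

\subsection{Upper bounds}
We go through the possible exponents $m$ of $G$, using Theorem \ref{thm} for the elements of $G$.

\smallskip\noindent\emph{Case $m=2$.}
For odd $p$, the length is at most 16 by Lemma \ref{tame}, so $\dim G\leq5$.
Let $p=2$. As $G$ is self-orthogonal, $\dim G\geq10$ would require length at least 20, so $X$ would be supersingular.
This contradicts Theorem \ref{codes} and Lemma \ref{ones}.

\smallskip\noindent\emph{Cases $m=3,5,7$.}
For $m=3$ the length is at most 10, so $\dim G\leq4$. Equality needs length 10, and then $p=3$ by Lemma \ref{tame}.
For $m=5$ the length is at most 5, so $\dim G\leq2$. In case of equality there is an element of type $5^5$,
because $\F_5^2$ is not a union of five lines. Then $p\not\equiv\pm1\bmod5$.
For $m=7$ the length and the minimum weight are both 3, so $G$ is cyclic.

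\smallskip\noindent\emph{Case $m=4$.}
Let $R=A_3^a\oplus A_1^b$. Then $2G$ gives a code in $\F_2^a$ with full support and constant weight 4.
Summing the weights gives $(\dim2G,a)=(1,4)$, $(2,6)$ or $(3,7)$.

If $a=7$, then $b=0$ and $p=2$ by Lemma \ref{tame}, and $G\cong(\Z/4)^3$ because $\dim T\leq3$.
If $a=6$, then $b\leq3$, so every element $(2u;z)$ of order 2 has $|u|\geq3$. Hence $G$ has at most three generators.
For odd $p$, Lemma \ref{tame} gives $b\leq1$. Then $|u|\geq4$, and $G\cong(\Z/4)^2$.

Let $a=4$, and let $x\in G$ have order 4. Then $G=\la x\ra\times G_1$, where the kernel $G_1$ of the first coordinate is a binary code of length at most $6+b$.
We claim that $\dim G_1\leq2$. Otherwise $b\geq8$, so $p=2$ by Lemma \ref{tame}.
Here $T=\{0,{\bf 1}\}$, so $f=2$ by \eqref{f}. Lemma \ref{any} (iii) shows that $b=8$ and $\eps_2(M_G)\neq1$.
Now $G_1$ has length 14 and dimension 3, so all its non-zero words have weight 8.
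It has no word $(0,2,2,2;z)$, since adding $2x$ would give $\nu=2$.
So the projection of $G_1$ to the coordinates at $A_3^4$ is not injective, and $(0;{\bf 1})\in G$.

Over $\Z_2$, the $i$-th summand $A_3$ splits as $A_2\oplus\Z_2v_i$ with $v_i^2=-12$. Let $g_1,\dots,g_8$ generate the summands $A_1$.
Then $M_G\otimes\Z_2=A_2^4\oplus K$, where $K$ contains the span $K_0$ of the $v_i$ and $g_j$, and $K/K_0=G$.
The vectors $v_i$, $g_i+g_j$ and $w=\frac12\sum g_j$ span a subspace $S\subset K/2K$ on which $Q$ vanishes.
Suppose that $y\in K$ pairs evenly with all of them. Then its class in $G$ has the form $(2u;0)$ or $(2u;{\bf 1})$, with $u\in T$.
Modulo $w$ and $2K$ we may therefore assume $y\in K_0$. As $y\cdot w$ is even, $y$ lies in $S$.
Hence $S=S^\perp$, so $\eps(K/2K)=1$. The lattice $A_2^4$ also has sign $1$, by \eqref{det}.
Thus $\eps_2(M_G)=1$, and this contradiction proves the claim.

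\smallskip\noindent\emph{Case $m=8$.}
Here $R=A_7^2\oplus A_3\oplus R'$ with $R'$ of rank at most 4. Write $G=\la x\ra\times G_1$, where $x=(1,x_2,\dots)$ and $G_1$ is the kernel of the first coordinate.
An element of order 4 in $G_1$ would have a support of rank at most 13, which is impossible.
So $G_1$ is a binary code of length at most 10, and $|G_1|\leq2$.
A non-zero $y\in G_1$ must have $y_2=4$. Then $x$ or $x+y$ has second coordinate $\pm1$, and so has type $8^24^12^3$. Hence $p\not\equiv\pm1\bmod8$.

\smallskip\noindent\emph{Case $m=12$.}
Outside the chain $A_{11}$ there are at most 10 curves. They include $A_3\oplus A_2^2\oplus A_1^2$, so at most 7 of them are disjoint.
They support no element of order 2 or 3. Thus $G\cong\Z/12$, and $p\not\equiv\pm1\bmod12$.

\smallskip\noindent\emph{Case $m=10$.}
Here $p\not\equiv\pm1\bmod5$. Let $R=A_9^a\oplus A_4^b\oplus A_1^c$. The two codes have lengths $n_2=5a+c\geq8$ and $n_5=2a+b\geq4$,
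and $r=n_2+4n_5-4a$ with $a\leq2$. Hence $n_5=4$, and the 5-part is cyclic.
A non-cyclic 2-part needs $n_2\geq12$, so $a=2$ and $c\leq3$. For each chain $A_9$, some non-zero word would then vanish on it and have weight $5+3$.
The sum of these two words would have weight 10. Therefore $G\cong\Z/10$.

\smallskip\noindent\emph{Case $m=6$.}
Let $R=A_5^a\oplus A_2^b\oplus A_1^c$, with $n_2=3a+c$, $n_3=2a+b$ and $r=n_2+2n_3-2a$.
Every element of order 3 is twice an element of order 6, so it has type $3^6$.
Summing the weights shows that the ternary code has dimension 1 and length 6, or dimension 2 and length 8.

Let $n_3=6$, so that $a\leq3$. Every type of order 6 involves a chain $A_5$, so no non-zero binary word vanishes on all these chains.
The binary code therefore has dimension at most 3. In case of equality the type $6^32^3$ occurs, so $p=2$.

Let $n_3=8$. A non-cyclic 2-part needs $n_2\geq12$, so $a=4$ and $c\leq1$. Some non-zero word would vanish on the first chain.
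Its weight would be $3i+j$ with $i\leq3$ and $j\leq1$, which is impossible. Hence $G\cong\Z/6\times\Z/3$.
For $p\geq5$ we would have $n_2=8$ and $R=A_5^2\oplus A_2^4\oplus A_1^2$, contrary to Lemma \ref{tame}.

\subsection{Existence}
We work on the supersingular K3 surface with $\sigma=1$. The groups which carry a condition on $p$ occur by
Examples \ref{ex:5}--\ref{ex:6}, and by \ref{ss:ss} for $\Z/10$ and $\Z/12$. The groups $\Z/5$, $\Z/7$ and $\Z/8$ occur for all $p$ by \ref{ss:ss}.
The other five groups come from Example \ref{ex:C} whenever $r+\ell_p<20$, because then $W=0$ satisfies (b).
This covers $p\nmid|G|$, and also $\Z/6\times\Z/2$ for $p=3$.

Deleting the $j$-th curve from the $i$-th chain replaces $G$ by the kernel of $j$ times the $i$-th coordinate.
The coordinates generate the character group of $G$. So if every Sylow subgroup of $G$ has the form $(\Z/q^e)^n$,
then deleting curves produces every subgroup of $G$ up to isomorphism.
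This supplies the groups still missing for $p=2$ and $p=3$. It also supplies all subgroups of the listed groups, apart from those of
$\Z/4\times(\Z/2)^2$ and $\Z/8\times\Z/2$. Every proper subgroup of these two embeds into $(\Z/2)^5$, $(\Z/4)^2$ or $\Z/8$, so it occurs as well. \qed

\begin{thebibliography}{KKS}

\bibitem[Be]{Be} J.~Bertin, \emph{R\'eseaux de Kummer et surfaces K3}, Invent. Math. 93 (1988).

\bibitem[CS]{CS} J.~H.~Conway and N.~J.~A.~Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem[De]{De} P.~Deligne, \emph{Rel\`evement des surfaces K3 en caract\'eristique nulle}, Lecture Notes in Math. 868, Springer, 1981.

\bibitem[DK]{DK} I.~Dolgachev and S.~Kond\=o, \emph{A supersingular K3 surface in characteristic 2 and the Leech lattice}, Int. Math. Res. Not. (2003).

\bibitem[Il]{Il} L.~Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979).

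\bibitem[Ka]{Ka} T.~Katsura, \emph{Generalized Kummer surfaces and their unirationality in characteristic $p$}, J. Fac. Sci. Univ. Tokyo 34 (1987).

\bibitem[KKS]{KKS} T.~Katsura, S.~Kond\=o and M.~Sch\"utt, \emph{The 2-divisibility of divisors on K3 surfaces in characteristic 2}, arXiv:2410.14085.

\bibitem[KS1]{KS1} T.~Katsura and M.~Sch\"utt, \emph{K3 surfaces with 9 cusps in characteristic $p$}, J. Pure Appl. Algebra 225 (2021).

\bibitem[KS2]{KS2} T.~Katsura and M.~Sch\"utt, \emph{The 3-divisibility of divisors on K3 surfaces in characteristic 3}, arXiv:2604.25227.

\bibitem[Kn]{Kn} M.~Kneser, \emph{Quadratische Formen}, Springer, 2002.

\bibitem[M1]{M1} Y.~Matsumoto, \emph{On $\mu_n$-actions on K3 surfaces in positive characteristic}, arXiv:1710.07158.

\bibitem[M2]{M2} Y.~Matsumoto, \emph{Inseparable Kummer surfaces}, arXiv:2403.02770.

\bibitem[N1]{N1} V.~V.~Nikulin, \emph{On Kummer surfaces}, Math. USSR Izv. 9 (1975).

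\bibitem[N2]{N2} V.~V.~Nikulin, \emph{Finite automorphism groups of K\"ahler K3 surfaces}, Trans. Moscow Math. Soc. 38 (1980).

\bibitem[Og]{Og} A.~Ogus, \emph{Supersingular K3 crystals}, Ast\'erisque 64 (1979).

\bibitem[Ri]{Ri} J.~Rizov, \emph{Moduli stacks of polarized K3 surfaces in mixed characteristic}, Serdica Math. J. 32 (2006).

\bibitem[RS]{RS} A.~N.~Rudakov and I.~R.~Shafarevich, \emph{Surfaces of type K3 over fields of finite characteristic}, J. Soviet Math. 22 (1983).

\bibitem[Ry]{Ry} S.~Rybakov, \emph{Generalized Kummer surfaces over finite fields}, arXiv:2404.00945.

\bibitem[Sh1]{Sh1} I.~Shimada, \emph{Rational double points on supersingular K3 surfaces}, arXiv:math/0311057.

\bibitem[Sh2]{Sh2} I.~Shimada, \emph{Supersingular K3 surfaces in characteristic 2 as double covers of a projective plane}, arXiv:math/0311073.

\bibitem[Sh3]{Sh3} I.~Shimada, \emph{On normal K3 surfaces}, arXiv:math/0607450.

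\bibitem[SZ]{SZ} I.~Shimada and D.-Q.~Zhang, \emph{Dynkin diagrams of rank 20 on supersingular K3 surfaces}, arXiv:1408.5474.

\end{thebibliography}

\end{document}
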